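\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\fP}{\mathfrak P}
\newcommand{\ol}{\overline}
\newcommand{\tB}{\widetilde B}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ch}{ch}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The Chow ring of $\ol M_{g,m}(\PP^n,d)$}
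\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every genus, we present the rational Chow and cohomology rings of the stable map space $\ol M_{g,m}(\PP^n,d)$ over the rings of quasimap spaces. They are the $S_d$-invariants of a ring obtained by adjoining boundary divisors and imposing one explicit family of relations. In genus one we also compute the rings of the quasimap spaces. This gives a presentation of the whole cohomology ring of $\ol M_{1,m}(\PP^n,d)$ for all $m,n,d$, and of its Chow ring when $m+d\le 10$.
\end{abstract}

\maketitle

\section*{Introduction}

The rational Chow ring of the space $\ol M_{g,m}(\PP^n,d)$ of stable maps is understood in genus zero. Keel computed it in degree zero \cite{Ke}, and Behrend and O'Halloran studied unpointed maps of degrees two and three \cite{BO}. For all degrees and all $m>0$, Musta\c{t}\u{a} and Musta\c{t}\u{a} identified it with the $S_d$-invariants of an explicit ring generated by divisors (\cite{MM1}, \cite[Theorem 5.1]{MM2}). They added the case $m=0$ in \cite{MM3}.

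In positive genus the space is usually singular and reducible, and its ring structure does not seem to have been described. Bae \cite{Ba} constructed relations among tautological classes, and Ciocan-Fontanine and Kim \cite{CK2} compared the virtual class with those of quasimap spaces. In genus one, Kannan and Song \cite{KS} computed the equivariant Euler characteristic. Song \cite{S} found additive generators for the homology of the Vakil--Zinger desingularization and for the pure part of the homology of the stable map space. Cooper \cite{Co} studied the Betti numbers and divisors of the unpointed genus one quasimap space. In degree zero, Petersen \cite{P} proved Getzler's description \cite{G} of the even cohomology of $\ol M_{1,m}$.

This paper extends the theorem of \cite{MM2} to every genus. Theorem \ref{thm:main} presents the Chow and cohomology rings of $\ol M_{g,m}(\PP^n,d)$ by divisors $T_h$, coefficients in the rings of quasimap spaces with light markings, and the relations \eqref{eq:rel}. In genus zero these quasimap spaces are weighted projective bundles over $\PP^n$. In genus one we determine their rings, and Theorem \ref{thm:one} then gives the full ring $H^*(\ol M_{1,m}(\PP^n,d))$, odd classes included, for all $m,n,d$. It equals the Chow ring if $m+d\le10$. For larger $m+d$ the Chow ring can be infinite dimensional, and the only further input is the Chow ring of the powers of the universal elliptic curve. For $g\ge2$ the presentation remains relative. Its coefficient rings include that of $\ol M_g$, and we do not compute them.

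The intermediate spaces, the labelling of the degree and the general shape of the relations are due to \cite{MM1,MM2}. There every coefficient is a polynomial in two global classes. In higher genus a coefficient is given only on a stratum of a singular space, so the relations have to be proved for classes with supports. In genus one we use Petersen's weight argument \cite{P} and Pixton's relation on the Picard stack \cite{BHPSS}.

Section 1 describes the intermediate spaces and one step of the contraction. Section 2 constructs the extended ring, and Section 3 finds its relations. Section 4 treats genus one quasimaps. Section 5 contains the result for genus one stable maps and an example.

We work over $\CC$, with $n\ge1$ and rational coefficients. By $A^*$ we mean the operational Chow ring (\cite[Chapter 17]{F}, \cite{V}), which is the usual Chow ring on a smooth stack. The results of Sections 1--3 also hold, and are proved, with $H^*$ in place of $A^*$.

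\section{Intermediate spaces and their strata}

Let $X=\ol M_{g,m}(\PP^n,d)$ be nonempty. If $g>0$, let $M$ be the set of markings. If $g=0$, assume $m>0$, call the first marking the \emph{root}, and let $M$ be the set of the others. Fix a set $D$ of $d$ labels and put $S=M\sqcup D$. Let $k_0=|S|$ if $g>0$ and $k_0=|S|-1$ if $g=0$.

A \emph{tail} is a connected subcurve of genus zero which does not contain the root and meets the rest of the curve in one node. Its \emph{type} consists of its degree and its set of markings. Two tails are disjoint or nested. Contracting all tails leaves the \emph{core}.

The stack $X$ maps to the smooth Artin stack $\fP$ of pointed prestable curves with a line bundle $L$ whose degree is nonnegative on all components and positive on the unstable ones. The curves with a tail form a normal crossings divisor in $\fP$. If $\tau$ is the sum of the two cotangent classes at the node of a tail, the normal line of the corresponding branch has class $-\tau$. Any collection of types closed under taking subtails can be contracted over $\fP$, by a map $c$ say. The contracted curve carries a line bundle $\bar L$ with
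\begin{equation}\label{eq:contr}
L=c^*\bar L\Big(-\sum d_EE\Big),\qquad \omega=c^*\bar\omega\Big(\sum E\Big).
\end{equation}
Here $\omega,\bar\omega$ are the dualizing sheaves, $E$ runs over the divisors swept out by the contracted types, and $d_E$ is the degree of the tail. Sections of $L$ give sections of $\bar L$, with base points in place of the tails.

\begin{definition}
A subset $h\subseteq S$ is \emph{admissible} if $0<|h|\le k_0$ and $h$ is not a single marking. Put $d_h=|h\cap D|$. A set $N$ of admissible subsets is \emph{nested} if any two of its members are disjoint or comparable.

The \emph{vertices} of $N$ are its members and a symbol $o$, regarded as a copy of $S$ that strictly contains all other sets. For a vertex $v$, consider the members of $N$ and the single markings strictly contained in $v$, and let $K_v$ be the set of maximal ones. Let $D_v\subseteq v\cap D$ be the set of labels in no member of $K_v$. Put
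\[
e_v=|D_v|,\qquad c_N(h)=(n+1)e_h+|K_h|-1\quad(h\in N).
\]
Then $c_N(h)\ge1$. The subgroup $G_N\subseteq S_d$ preserving each member of $N$ is the product of the permutation groups of the sets $D_v$.
\end{definition}

Let $X_N$ be the stack of stable maps with chosen tails $C_h$, $h\in N$, of type $(d_h,h\cap M)$ and with the same inclusions as the sets $h$. Every collection of tails is indexed in this way by a nested set, unique up to $S_d$. Let $\tau_h$ be the class $\tau$ of $C_h$. For $N\subseteq N'$, the finite map $\xi:X_{N'}\to X_N$ is pulled back from a map of smooth strata over $\fP$. Hence it has a Gysin map $\xi_*$ on $A^*$.

Suppose that $1\le k\le k_0$ and $|h|\le k$ for all $h\in N$. The intermediate space $X^k_N$ parametrizes tuples $(C,(x_h)_{h\in K_o},L,s)$. Here $C$ is prestable of genus $g$, with a root if $g=0$, the bundle $L$ has degree $e_o$, and $s\in H^0(L)^{n+1}$ has finitely many zeros. The zeros and the points $x_h$ avoid the nodes and the root. Give $x_h$ the weight $|h|$ and a zero its order. We require that each point have total weight at most $k$, and that
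\[
\omega(\mathrm{root})^{k+\epsilon}\otimes L\Big(\sum|h|\,x_h\Big)
\]
be ample for small $\epsilon>0$. In particular every tail has weight greater than $k$, its weight being its degree plus the weights of its markings.

These are proper Deligne--Mumford stacks \cite[Proposition 1.7]{MM2}. Put $X^0_\emptyset=X$. If all members of $N$ have size less than $k$, contracting the tails of weight $k$ gives $\rho:X^{k-1}_N\to X^k_N$ \cite[Lemma 1.8]{MM2}.

The last space $Q_N=X_N^{k_0}$ has no tails. For $g>0$ it is the space $Q_{g,I}(\PP^n,e)$ of quasimaps of degree $e=e_o$ with light markings $I=K_o$ \cite{MOP,CK1}. Cutting off the chosen tails and contracting the others gives $f_N:X_N\to Q_N$. For $N\subseteq N'$ there are finite maps $X^k_{N'}\to X^k_N$, compatible with the maps $\xi$ and $f$. They place at each $x_{h'}$ the markings of $X_N^k$ contained in $h'$ and a further base point of order $|h'\cap D_o|$, where $D_o$ refers to $N$.

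Now let all members of $N$ have size less than $k$. Let $\Sigma$ run over the sets of admissible $k$-element sets with $N\cup\Sigma$ nested, and $b$ over the integer functions on $\Sigma$ with $0<b(h)<c_{N\cup\Sigma}(h)$. The stack of objects of $X^{k-1}_N$ with chosen tails indexed by $\Sigma$ has maps $\xi_\Sigma$ to $X_N^{k-1}$ and $\rho_\Sigma$ to $X^k_{N\cup\Sigma}$.

\begin{lemma}\label{lem:step}
The maps $\alpha\mapsto\xi_{\Sigma*}\big(\rho_\Sigma^*\alpha\cdot\prod_{h\in\Sigma}\tau_h^{b(h)-1}\big)$ give an isomorphism
\[
\Big(\bigoplus_{\Sigma,b}A^*(X^k_{N\cup\Sigma})\Big)^{G_N}\longrightarrow A^*(X^{k-1}_N).
\]
\end{lemma}

\begin{proof}
Fix a geometric point $y$ of $X_N^k$. Let $z_1,z_2,\dots$ be the points of weight exactly $k$ on its curve, omitting the markings if $k=1$. A point of $\rho^{-1}(y)$ is obtained by attaching at each $z_j$ a tail of weight $k$, which is necessarily irreducible.

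Suppose $z_j$ carries $l$ markings and a zero of order $e$. The tail is given by $l$ points of the affine line and $n+1$ polynomials of degree at most $e$, with prescribed coefficients in degree $e$. These data are taken up to affine changes of coordinate, and the weight may not all lie at one point. Translations act freely, with quotient an affine space of dimension $c_j=(n+1)e+l-1$. Dilations act on it with positive weights, and the excluded configuration is the origin. So $\rho^{-1}(y)$ is, up to nilpotents, a product of weighted projective stacks of dimensions $c_j-1$. The classes $\tau_j$ of the nodes restrict to the hyperplane classes.

Let $\iota_\Sigma:X^k_{N\cup\Sigma}\to X^k_N$ be the finite map above and $|b|=\sum b(h)$. In cohomology, the map of the lemma comes from a morphism of complexes
\begin{equation}\label{eq:sheaf}
\Big(\bigoplus_{\Sigma,b}\iota_{\Sigma*}\QQ(-|b|)[-2|b|]\Big)^{G_N}\longrightarrow R\rho_*\QQ .
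\end{equation}
The fibre of $\iota_\Sigma$ over $y$ is the set of injections $\Sigma\to\{z_j\}$ that preserve types. Up to $G_N$, a set $\Sigma$ with such an injection is a subset of $\{z_j\}$. Over $\rho^{-1}(y)$, the source of $\xi_\Sigma$ consists of one copy of $\rho^{-1}(y)$ for each injection, and the Gysin map is multiplication by $\prod(-\tau_h)$. By proper base change, the stalk of \eqref{eq:sheaf} therefore sends a basis to nonzero multiples of the monomials $\prod\tau_j^{b_j}$ with $0\le b_j<c_j$. These form a basis of $H^*(\rho^{-1}(y))$, which proves the lemma for $H^*$.

The morphism \eqref{eq:sheaf} is also defined for rational motivic sheaves, using the six operations on stacks \cite[Appendix A]{Kh}. Geometric points detect isomorphisms of these \cite[4.3.17, 14.3.3]{CD}, and the powers of the hyperplane class split the rational motive of a weighted projective stack. So \eqref{eq:sheaf} is again an isomorphism, and it remains one after any finite type base change $B\to X^k_N$. Mapping into the dualizing object of $B$ shows that
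\[
z\mapsto\Big(\rho_{\Sigma*}\Big(\prod\tau_h^{b(h)-1}\cap\xi_\Sigma^!z\Big)\Big)_{\Sigma,b}
\]
is an isomorphism from $A_*((X_N^{k-1})_B)$ to $\big(\bigoplus A_*((X^k_{N\cup\Sigma})_B)\big)^{G_N}$.

Finally, let $Y$ be proper over $X_N^k$. A class $\alpha\in A^*(Y)$ gives maps $A_*(Y_B)\to A_*(B)$, $z\mapsto\mathrm{pr}_*(\alpha\cap z)$, compatible with proper pushforward, flat pullback and Gysin maps in $B$. Every such system of maps comes from a unique $\alpha$: its action on $B\to Y$ is recovered by first pushing forward along the graph $B\to Y_B$. Hence the isomorphisms of Chow groups induce an isomorphism on $A^*$, and this is the map of the lemma.
\end{proof}

\section{The extended ring of $\ol M_{g,m}(\PP^n,d)$}

\begin{definition}
Take a variable $T_h$ of codimension one for each admissible $h$. Write $T^b=\prod T_h^{b(h)}$ and $T_N=\prod_{h\in N}T_h$. For a nested set $N$, let
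\[
\tB_N=\bigoplus_b A^*(Q_{N\cup\supp b})\,T^b,
\]
summed over the monomials with $N\cup\supp b$ nested. The product of $\alpha T^b$ and $\alpha'T^{b'}$ is zero unless $N'=N\cup\supp(b+b')$ is nested. In that case it is $\alpha\alpha'T^{b+b'}$, both coefficients being pulled back to $Q_{N'}$. The group $G_N$ acts on $\tB_N$ by relabelling. Put $\tB=\tB_\emptyset$.
\end{definition}

For $N\subseteq N'$, pullback gives a ring map $\tB_N\to\tB_{N'}$, and $T_{N'\setminus N}\tB_{N'}$ is an ideal of $\tB_N$. Define a $G_N$-invariant linear map $\Phi_N:\tB_N\to A^*(X_N)$ by two rules:
\begin{align}
\Phi_N(\alpha T^b)&=f_N^*\alpha\cdot\prod\tau_h^{b(h)}&&\text{if }\supp b\subseteq N,\notag\\
\Phi_N(T_{N'\setminus N}\,y)&=\frac{(-1)^{|N'\setminus N|}}{[G_N:G_{N'}]}\,\xi_*\Phi_{N'}(y)&&\text{if }y\in\tB_{N'}.\label{eq:Phi}
\end{align}
They are consistent because Gysin maps compose. Put $\Phi=\Phi_\emptyset$. As in \cite{MM2}, $-T_h$ plays the part of a boundary divisor.

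\begin{lemma}\label{lem:mult}
The restriction of $\Phi_N$ to $\tB_N^{G_N}$ is a ring homomorphism.
\end{lemma}

\begin{proof}
Let $\zeta:Y\to X_N$ parametrize the choice of an unordered set $\Sigma$ of further tails. Then $Y$ is the disjoint union, over the $G_N$-orbits of nested sets $N'\supseteq N$, of the quotients of $X_{N'}$ by $\mathrm{Stab}_{G_N}(N')/G_{N'}$. An invariant element $y$ defines a class $y_\Sigma$ on $Y$. To obtain it, take the terms whose support outside $N$ is $\Sigma$, divide by $\prod_{h\in\Sigma}(-T_h)$, and substitute $\tau_h$ for $T_h$. The index in \eqref{eq:Phi} is such that $\Phi_N(y)=\zeta_*y_\Sigma$.

The stack $Y\times_{X_N}Y$ parametrizes pairs $(\Sigma,\Sigma')$. Its excess bundle, computed over $\fP$, is the sum of the normal lines of the tails in $\Sigma\cap\Sigma'$. Hence $\Phi_N(y)\Phi_N(y')$ is the pushforward of the class whose value at $\Sigma''$ is
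\[
\sum_{\Sigma\cup\Sigma'=\Sigma''}y_\Sigma\,y'_{\Sigma'}\prod_{h\in\Sigma\cap\Sigma'}(-\tau_h)=(yy')_{\Sigma''}.\qedhere
\]
\end{proof}

Call $T^b$ \emph{standard} if $N=\supp b$ is nested and $b(h)<c_N(h)$ for all $h\in N$. Let $\tB_{\rm st}\subseteq\tB$ be the sum of the corresponding summands.

\begin{proposition}\label{prop:std}
The map $\Phi:\tB_{\rm st}^{S_d}\to A^*(X)$ is bijective.
\end{proposition}

\begin{proof}
Let $V^k=\big(\bigoplus_bA^*(X^k_{\supp b})\big)^{S_d}$, summed over the standard $b$ supported on sets of size at most $k$. The number $c_N(h)$ depends only on the members of $N$ inside $h$. So Lemma \ref{lem:step} gives isomorphisms
\[
\tB_{\rm st}^{S_d}=V^{k_0}\to\dots\to V^0=A^*(X).
\]
A contraction is an isomorphism near the nodes that survive it. Hence the strata of the surviving tails, their Gysin maps and their classes $\tau_h$ are compatible with pullback. On the summand of $b$ with support $N$, the composite is therefore $\alpha\mapsto\xi_*(f_N^*\alpha\prod\tau_h^{b(h)-1})$. This is $\Phi$ up to a nonzero constant depending on the orbit of $b$.
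\end{proof}

\section{The structure of the ring $A^*(\ol M_{g,m}(\PP^n,d))$}

Let $\bar H_h,\bar\psi_h\in A^*(Q_{\{h\}})$ be the first Chern classes of $x_h^*L$ and $x_h^*\omega$. In $\tB_{\{h\}}$ put
\begin{equation}\label{eq:Hpsi}
H_h=\bar H_h+\sum_{h'\supsetneq h}(d_{h'}-d_h)T_{h'},\qquad
\psi_h=-\bar\psi_h+\sum_{h'\supseteq h}T_{h'} .
\end{equation}
Apply \eqref{eq:contr} to the curve with $C_h$ removed. It shows that $\Phi_N$, for $N\ni h$, sends $H_h$ to the hyperplane class at the node of $C_h$, and $\psi_h$ to the cotangent class of $C_h$ at that node. We use the same symbols for these classes.

A relation will be indexed by a nested set $N$, a vertex $v$, a subset $K\subseteq K_v$ and an integer $0\le q\le e_v$, with $|K|\ge2$ or $q\ge1$. It expresses that on a stable map the points $K$ and a base point of order $q$ cannot come together.

Put $a(h)=|h\cap D_v|$. Let $\cF$ be the set of admissible $h\notin N$ which are unions of members of $K_v$ and elements of $D_v$, contain all members of $K$, and have $a(h)\ge q$. For $a\ge q$ put
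\[
P_a(H,u)=u^{|K|}\prod_{j=a-q+1}^{a}(H+ju)^{n+1},\qquad
p_a(H,u)=\frac{P_a(H,u)-P_a(H,0)}{u}.
\]

If $v=o$ we assume $\cF\ne\emptyset$ and put $Q'=Q_{N\cup\{h_0\}}$ for a minimal $h_0\in\cF$. This stack does not depend on $h_0$, and $Q_{N\cup\{h\}}$ maps to it for each $h\in\cF$. The point $x_{h_0}$ embeds $Q'$ in the smooth locus of the universal curve $\pi:C\to Q_N$. Its image is the zero locus of the natural section $\sigma$ of
\[
J=\bigoplus_{i\in K}\cO(x_i)\ \oplus\ (\text{jets of $L$ of order $<q$})^{\oplus(n+1)} .
\]
Let $\chi$ be the localized Euler class of $\sigma$. The map $\iota:Q'\to Q_N$ has the Gysin map $\iota_*\alpha=\pi_*(\alpha\chi)$. Since the zeros of $s$ avoid the nodes and the root, the image of $\chi$ in $A^*(C)$ is
\begin{equation}\label{eq:chi}
\prod_{i\in K}[x_i]\ \prod_{j=0}^{q-1}\big(c_1(L)+j\,c_1(\omega(\mathrm{root}))\big)^{n+1}.
\end{equation}

\begin{definition}
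If $v=o$, take any $\alpha\in A^*(Q')$ and put $\gamma=\iota_*\alpha$. If $v\in N$, put $\alpha=1$ and $\gamma=p_{e_v}(H_v,\psi_v)$. Define the $G_N$-invariant element
\begin{equation}\label{eq:rel}
r=\gamma+\sum_{h\in\cF}\alpha\,\Big(p_{a(h)}(H_h,\psi_h)-p_{a(h)}(H_h,\psi_h-T_h)\Big)\ \in\tB_N .
\end{equation}
The term of $h$ is read in $T_h\tB_{N\cup\{h\}}$. Let $\cJ\subset\tB$ be the sum of the ideals $T_N\,r\,\tB_N$ over all $(N,v,K,q,\alpha)$.
\end{definition}

To prove that $r$ is a relation for every $\alpha$, we need an identity with supports.

\begin{lemma}\label{lem:excess}
On a stack $Y$, let $\epsilon_l$ be finitely many sections of line bundles $\cO(E_l)$, with zero loci $E_l$, and put $t_l=-c_1(\cO(E_l))$. Let $\phi:J'\to J$ be a map of vector bundles with complete flags, whose graded pieces are the maps
\[
\prod_l\epsilon_l^{\mu_{il}}:L_i\Big(-\sum_l\mu_{il}E_l\Big)\to L_i,\qquad\mu_{il}\ge0.
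\]
Put $\Pi(t)=\prod_i\big(c_1(L_i)+\sum_l\mu_{il}t_l\big)$, and write $\Pi(t)-\Pi(0)=\sum t_lR_l$ as polynomials. If $\sigma'$ is a nowhere vanishing section of $J'$, then the localized Euler class of $\phi\sigma'$ equals $\sum[E_l]R_l$, as classes with support in $E=\bigcup E_l$.
\end{lemma}

\begin{proof}
If we drop the nonvanishing condition, the data are pulled back from a universal stack $\mathcal Y$. It is the affine space of triples $(\epsilon,\phi,\sigma')$ modulo a connected solvable group, and $A^*(\mathcal Y)$ is the polynomial ring in the $c_1(L_i)$ and $t_l$. There $E$ is a union of coordinate hyperplanes. The module $A_*(E)$ is generated by the $[E_l]$, which satisfy $t_l[E_{l'}]=t_{l'}[E_l]$. By exactness of the Koszul complex it injects into $A^*(\mathcal Y)$.

The localized Euler classes of $\phi\sigma'$ and $\sigma'$ agree away from $E$. So their difference, as a class on $E\cup\{\sigma'=0\}$, comes from $A_*(E)$. Its image in $A^*(\mathcal Y)$ is $\Pi(0)-\Pi(t)$, and hence it is $\sum[E_l]R_l$. Now pull back to $Y$, where $\sigma'$ has no zeros.
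\end{proof}

\begin{proposition}\label{prop:rel}
We have $\Phi_N(r)=0$.
\end{proposition}

\begin{proof}
Cut the curve over $X_N$ at the chosen nodes and keep the piece belonging to $v$. It is a stable map of degree $e_v$ with markings $K_v$, rooted at the node of $v$ if $v\ne o$. All the classes involved are pulled back from the space $Y$ of such stable maps, so we work over $Y$ and its stack $\fP$.

The bundle $J$ and its section $\sigma$ are defined on the smooth locus $C^\circ$ of the family of cores, with the root removed. Let $c:U\to C^\circ$ be the preimage of $C^\circ$ in the universal curve. Choose representatives $h_1,h_2,\dots$ of the $G_N$-orbits in $\cF$, in order of decreasing size. Let $E_l\subset U$ be the union of the tails of type $h_l$. It is pulled back from a smooth divisor in the universal curve over $\fP$. The zero set of $c^*\sigma$ is $E=\bigcup E_l$.

Regard $x\in U$ as an additional marking. Contract all tails of the resulting stable map, except those that contain $x$ and whose type, ignoring $x$, lies in $\cF$. Let $(J',\sigma')$ be formed like $(J,\sigma)$, at the point $x$ of this partially contracted curve. If $\sigma'$ vanished, some contracted tail would contain $x$ and $K$ and have degree at least $q$. There is no such tail, so $\sigma'$ vanishes nowhere.

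The bundles $J'$ and $c^*J$ are defined over $\fP$, and they agree away from $E$. Let $\epsilon$ be a local equation of $E_l$ at its generic point over $\fP$, and $a=a(h_l)$. Coordinates on the core and on the tail are related by $z=\epsilon z'$, and sections of the line bundles by $s=\epsilon^as'$. So passing from $J'$ to $c^*J$ multiplies the equation of $x_i$ by $\epsilon$, and the $j$-th Taylor coefficient by $\epsilon^{a-j}$. Since $j<q\le a$, the identification extends to a map $\phi:J'\to c^*J$ as in Lemma \ref{lem:excess}.

The identity $\phi\sigma'=c^*\sigma$ holds by density for sections defined over $\fP$ near the tails. The line bundle has no $H^1$ on the tails, so its direct image on the core commutes with base change. A section over $Y$ is thus locally a linear combination of sections over $\fP$, and the identity holds over $Y$. The lemma gives $c^*\chi=\sum[E_l]R_l$, where we choose
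\[
t_lR_l=\Pi(t_1,\dots,t_l,0,\dots)-\Pi(t_1,\dots,t_{l-1},0,\dots).
\]

Put $h=h_l$. Then $E_l$ is the family of tails $C_h$ over the stratum $\xi_h:Y_h\to Y$. The factors of $\Pi(t_1,\dots,t_{l-1},0,\dots)$ are the Chern roots of the analogue of $J'$ in which only the types $h_1,\dots,h_{l-1}$ are kept. For $x\in E_l$, the tail $C_h$ is then contracted to a point with cotangent class $-u_0$, where $u_0=\psi_h-\tau_h$. At that point $\cO(x_i)$ has class $u_0$, and the line bundle has class $H_h+au_0$. Thus on $E_l$, with $u=u_0+t_l$,
\[
R_l=\frac{P_a(H_h,u)-P_a(H_h,u_0)}{u-u_0}
=p_a(H_h,u_0)+u\,\frac{p_a(H_h,u)-p_a(H_h,u_0)}{u-u_0}.
\]
Let $\zeta$ be the class of the nodal section of $E_l\to Y_h$. The tail and the rest of the curve add up to the preimage of the branch $Y_h$, so $t_l=\tau_h+\zeta$. Hence $u=\psi_h+\zeta$ and $u^2=\psi_hu$, and $u$ has degree one on the fibres.

Over $\fP$ the map $c$ is proper and birational, so it preserves relative fundamental classes. Multiply $c^*\chi=\sum[E_l]R_l$ by the pullback of $\alpha$ to $E$ and push forward to $Y$. We obtain
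\[
\pi_*(\alpha\chi)=\sum_{h=h_1,h_2,\dots}\xi_{h*}\Big(\alpha\,\frac{p_{a(h)}(H_h,\psi_h)-p_{a(h)}(H_h,\psi_h-\tau_h)}{\tau_h}\Big).
\]
By \eqref{eq:Phi} the right side pulls back to $-\Phi_N(r-\gamma)$. If $v=o$, the left side pulls back to $\Phi_N(\gamma)$ by definition. If $v\in N$, the cores form a $\PP^1$-bundle. Put $u=\psi_v+[\mathrm{root}]$. Comparing degrees and restrictions to the root gives
\[
[x_i]=u,\qquad c_1(L)=H_v+e_vu,\qquad c_1(\omega(\mathrm{root}))=-u.
\]
By \eqref{eq:chi}, $\pi_*\chi=\pi_*P_{e_v}(H_v,u)=p_{e_v}(H_v,\psi_v)$, as required.
\end{proof}

\begin{theorem}\label{thm:main}
Let $g\ge0$, with $m>0$ if $g=0$. Then $\Phi$ induces an isomorphism of rings
\[
\big(\tB/\cJ\big)^{S_d}\ \cong\ A^*(\ol M_{g,m}(\PP^n,d)).
\]
Every class has a unique representative in $\tB_{\rm st}^{S_d}$. The same holds for $H^*$.
\end{theorem}

\begin{proof}
Let $y\in\tB_N$ have $G_N$-average $\bar y$. By Lemma \ref{lem:mult} and Proposition \ref{prop:rel},
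\[
\Phi_N(ry)=\Phi_N(r)\Phi_N(\bar y)=0.
\]
So $\Phi(\cJ)=0$ by \eqref{eq:Phi}, and $\Phi$ induces a ring map on $(\tB/\cJ)^{S_d}$. By Proposition \ref{prop:std}, it remains to reduce the $S_d$-average of each term $\beta T^b$ to standard terms modulo $\cJ$.

Order terms lexicographically by $(b_1,\dots,b_{k_0})$, where $b_j=\sum_{|h|=j}b(h)$. Let $N'=\supp b$, and suppose $b(h)\ge c=c_{N'}(h)$ for some $h\in N'$. Take $K=K_h$ and $q=e_h$, computed in $N'$. Then each $p_a$ has degree $c$ in $u$, with positive leading coefficient.

If $b(h)>c$, use $N=N'$ and $v=h$. Here $\cF$ is empty and $r=p_q(H_h,\psi_h)$. By \eqref{eq:Hpsi}, the element $\beta\,(T^b/T_h^c)\,r$ of $\cJ$ is a nonzero multiple of $\beta T^b$ plus lower terms.

If $b(h)=c$, use $N=N'\setminus\{h\}$ and the smallest vertex $v$ of $N$ containing $h$. If $v=o$, take $\alpha=\beta$. Otherwise $Q_N=Q_{N'}$, and we multiply $r$ by $\beta$. After multiplication by $T^b/T_h^c$ we get an element of $\cJ$. Up to lower terms, it is a nonzero multiple of $\sum_{h'}\beta\,(T^b/T_h^c)\,T_{h'}^c$, summed over the minimal $h'\in\cF$. These summands are $G_N$-conjugates of $\beta T^b$, so they have the same average.

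In both cases the average of $\beta T^b$ is congruent to averages of lower terms. Induction completes the proof.
\end{proof}

\begin{remark}
For $g=0$, the ring of the weighted projective bundle $Q_N\to\PP^n$ is generated by the classes $H$ and $\psi$ at the root. The generators are then those of \cite[Theorem 5.1]{MM2}. Formula \eqref{eq:rel} takes the form of the relations \cite[(5.4)]{MM2}, from which that theorem is obtained by discarding redundant ones.
\end{remark}

\section{The rings of genus one quasimap spaces}

In this section $Q=Q_{I,e}=Q_{1,I}(\PP^n,e)$ with $|I|+e>0$. Now $D$ is a set of $e$ labels and $S=I\sqcup D$. The curves are smooth or are cycles of rational curves.

If $e>0$, then $L^{-1}$ has no sections on the curve, nor on the chain obtained by separating a node. By duality, $H^1(L)=0$ and $L$ is generated at the nodes. If $e=0$, then $Q$ is the product of $\PP^n$ and a space of curves with light markings. In both cases $Q$ is smooth, and the singular curves form a normal crossings divisor $\partial$.

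The dualizing sheaf of the universal curve $\pi$ is pulled back from $Q$. Its class $\lambda$ satisfies $[\partial]=12\lambda$. Put
\[
\Delta_{ij}=c_1(x_i^*\cO(x_j)),\qquad H_i=c_1(x_i^*L),\qquad \eta=\tfrac12\pi_*c_1(L)^2,
\]
so that $\Delta_{ii}=-\lambda$. Let $\nu:Z\to Q$ parametrize the choice of a node and an ordering of its branches. Then $\nu_*1=24\lambda$.

An ordering of $S$ defines a chamber $y_{s_1}\le y_{s_2}\le\cdots$ in $\RR^S$. Let $\cP$ be the ring of continuous functions of $(H,y)\in\RR\times\RR^S$ that are symmetric in the $y_s$, $s\in D$, and are polynomials with rational coefficients on each chamber. Put $y_-=\min y_s$, $y_+=\max y_s$ and $u_{st}=\frac12|y_s-y_t|$. Below, $A$ runs over the nonempty proper subsets of $S$, and $O$ over their orbits under permutations of $D$. Put
\[
\delta_A=\max\big(0,\ \min_{s\notin A}y_s-\max_{s\in A}y_s\big),\qquad H_A=H-\sum_{s\in A\cap D}y_s .
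\]
For $f\in\cP$ let $\bar f(H,y)=f(H,-y)$. Define $f^A$ on the support of $\delta_A$ as follows. If $w$ orders $A$ and $w'$ orders $S\setminus A$, then on the chamber $(w,w')$ it is the polynomial that represents $f$ on $(w',w)$, with $H_A$ substituted for $H$.

\begin{lemma}\label{lem:Z}
\emph{(a)} The ring $A^*(Z)=H^*(Z)$ is the quotient of $\cP$ by
\[
y_i\ (i\in I),\qquad\sum_{s\in D}y_s,\qquad H^{n+1},\qquad\sum_{A\in O}\delta_AH_A^{n+1}.
\]
\emph{(b)} We have
\begin{gather*}
\nu^*\Delta_{ij}=u_{ij},\qquad \nu^*H_i=H+\sum_{s\in D}u_{is},\qquad
\nu^*\eta=eH+\sum_{\{s,t\}\subseteq D}u_{st},\\
\nu^*\nu_*f=(y_--y_+)(f+\bar f)+\sum_A\delta_A(f+\bar f)^A .
\end{gather*}
\emph{(c)} The lowest weight part $\bigoplus_jW_{-j}H_j(\partial)$ is the quotient of $H^*(Z)$ by the span of the elements $f-\bar f$ and $\sum_{A\in O}(\delta_Af^A-\delta_{S\setminus A}f)$.
\end{lemma}

\begin{proof}
Consider chains of rational curves with a left and a right end point, and with the labels $S$ distributed so that each component has at least one. Their stack is the quotient of the Losev--Manin space \cite{LM} by the torus $\mathbb G_m^S$ that moves the points. Its Chow ring is the ring of piecewise polynomials on our chambers \cite[\S5.4]{Br}. A chamber corresponds to a maximally degenerate chain, on which $y_s$ is the tangent weight at the left end of the component of $s$. The function $\delta_A$ is the divisor of chains that split with $A$ on the left.

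On the open substack where the labels $D$ occur in a fixed weak order, they only record a multidegree. Adding a line bundle of this multidegree, with class $H$ at the left end, gives a stack with Chow ring $\cP$. At the node of $\delta_A$ the bundle has class $H_A$.

If $e=0$, then $Z$ is the product of a Losev--Manin space and $\PP^n$, which gives (a). If $e>0$, we reach $Z$ in three steps; compare the toric description of two-pointed quasimaps in \cite{J}. The positions of the $x_i$ and the gluing of $L$ at the ends are $\mathbb G_m$-torsors, with classes $\pm y_i$ and $\pm\sum_Dy_s$. The choice of the $n+1$ sections is a vector bundle. Last, we remove the loci where they all vanish at a node. These are subbundles of codimension $n+1$, over the whole stack or over a smooth divisor $\sum_{A\in O}\delta_A$. Restriction to such a divisor is surjective on Chow rings, so excision gives the stated ring. The same steps compute $\bigoplus W_jH^j(Z)$, which is all of $H^*(Z)$. They also show that restriction to the divisor $Z_O\subset Z$ of class $\sum_{A\in O}\delta_A$ is surjective.

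The universal chain is the stack with one more marking $\bullet$. On it $\max(0,y_\bullet-y_s)$ is the sum of the right end and of the right halves of the chains that split with $s$ on the left. This divisor is trivial along the left end. It has degree one on the component of $s$ and degree zero on the others. Hence
\[
[x_j]=\max(0,y_\bullet-y_j),\qquad c_1(L)=H+\sum_{s\in D}\max(0,y_\bullet-y_s).
\]
Localization on a maximally degenerate chain shows that, on the chamber $(s_1,s_2,\dots)$,
\begin{equation}\label{eq:loc}
\pi_*f=\sum_{j\ge1}\frac{f_{j-1}-f_j}{y_{s_j}}\bigg|_{y_\bullet=0},
\end{equation}
where $f_j$ represents $f$ on the chamber with $\bullet$ inserted after $j$ labels. Together with the linear relations in (a), these formulas give the first line of (b).

The stack $Z\times_QZ$ consists of two copies of $Z$, where the two nodes agree, and two copies of each $Z_O$. On these the second projection pulls $f$ back to $f$, $\bar f$, $f^A$ and $\bar f^A$. The normal line of $\nu$ has class $y_--y_+$. The excess intersection formula now gives $\nu^*\nu_*f$.

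All fibre powers of $Z$ over $Q$ are smooth and proper. By cohomological descent \cite[\S8]{D}, the lowest weight part of $H_*(\partial)$ is the coequalizer of $H_*(Z\times_QZ)\rightrightarrows H_*(Z)$. This is (c).
\end{proof}

Let $W$ be the space of vectors $a\in\QQ^S$ that have sum zero and are constant on $D$. Write $a_0$ for the value on $D$, with $a_0=0$ if $e=0$, and put $a_A=\sum_{s\in A}a_s$. An integral vector $a$ defines the degree zero bundle $L_a=L^{a_0}(\sum_Ia_ix_i)$. Put
\[
\theta(a)=-\tfrac12\pi_*c_1(L_a)^2=-\tfrac12\sum_{i,j\in I}a_ia_j\Delta_{ij}-a_0\sum_{i\in I}a_iH_i-a_0^2\eta .
\]

\begin{lemma}\label{lem:theta}
For all $a\in W$ we have $48\,\theta(a)^2=\nu_*\big(\sum_Aa_A^4\delta_A\big)$ in $A^2(Q)$.
\end{lemma}

\begin{proof}
We may assume that $I\ne\emptyset$ and that $a$ is integral. By \cite[Theorem 8]{BHPSS}, Pixton's class of a degree zero line bundle on a family of pointed prestable genus $g$ curves vanishes in codimension greater than $g$. Apply this to $L_a$ in codimension two, using one marking with multiplicity zero. Define $\varphi$ on $\ZZ/r$ by $\varphi(w)=w(r-w)/2$ for $0\le w<r$. The statement is that
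\[
\frac{\theta(a)^2}{2}+\frac1r\sum_{w\in\ZZ/r}\nu_*\Big(\frac{\varphi(w)}2\,\nu^*\theta(a)+\frac{\varphi(w)^2}4(y_--y_+)+\sum_A\frac{\varphi(w)\varphi(w+a_A)}4\,\delta_A\Big),
\]
which is a polynomial in $r$ for large $r$, has constant term zero.

The second difference of $\varphi$ is $r-1$ at $0$ and $-1$ elsewhere. So the fourth difference of $c\mapsto\frac1r\sum_w\varphi(w)\varphi(w+c)$ is $-1$ away from $0$. The constant term of this even function is therefore a polynomial in $|c|$ with leading term $-c^4/24$. Replace $a$ by $ka$ for positive integers $k$ and take the coefficient of $k^4$. This gives $\frac12\theta(a)^2=\frac1{96}\nu_*\sum a_A^4\delta_A$.
\end{proof}

Next we record the maps between these spaces. The universal curve is $\pi:Q_{I\sqcup\{\bullet\},e}\to Q_{I,e}$, and $\pi^*$ sends $\Delta_{ij},H_i,\eta,\nu_*f$ to the classes of the same name.

For $K\subseteq I$ and $q\le e$, let $\kappa:Q_{(I\setminus K)\sqcup\{\bullet\},\,e-q}\to Q_{I\sqcup\{\bullet\},\,e}$ set $x_i=x_\bullet$ for $i\in K$ and replace $L$ by $L(qx_\bullet)$. Write $i'=\bullet$ for $i\in K$, and $i'=i$ otherwise. The curve does not change, so
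\begin{equation}\label{eq:pull}
\begin{gathered}
\kappa^*\Delta_{ij}=\Delta_{i'j'},\qquad \kappa^*H_i=H_{i'}+q\Delta_{i'\bullet},\\
\kappa^*\eta=\eta+qH_\bullet-\tfrac12q^2\lambda,\qquad \kappa^*\nu_*f=\nu_*f'.
\end{gathered}
\end{equation}
Here $f'$ is obtained by setting $y_s=y_\bullet$ for $s\in K$ and for $q$ of the labels in $D$.

Pushforward along $\pi$ satisfies
\begin{equation}\label{eq:push}
\pi_*1=0,\qquad\pi_*H_\bullet=e,\qquad\pi_*(\Delta_{i\bullet}\beta)=x_i^*\beta,\qquad\pi_*\nu_*f=\nu_*\pi_*f .
\end{equation}
Here $x_i^*$ is a case of \eqref{eq:pull}, and $\pi_*f$ is given by \eqref{eq:loc}. With the projection formula, these rules determine $\pi_*$ on all polynomials in our classes. Indeed, for $e=0$ we have $H_\bullet=H_i$. For $e>0$, Lemma \ref{lem:theta} writes $(eH_\bullet-\eta+\frac12e^2\lambda)^2$ as a class $\nu_*f$, which removes the higher powers of $H_\bullet$.

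In particular, for $e>0$ the Chern classes of $\pi_*L$ are explicit polynomials in our classes, by Grothendieck--Riemann--Roch in the form of \cite[\S5]{Mu}:
\begin{equation}\label{eq:grr}
\ch(\pi_*L)=\Big(1-\frac\lambda2\Big)\pi_*\exp H_\bullet+\frac12\,\nu_*\Big(\exp H\sum_{k\ge1}\frac{B_{2k}}{(2k)!}\,\frac{y_+^{2k-1}-y_-^{2k-1}}{y_+-y_-}\Big).
\end{equation}
The $B_{2k}$ are the Bernoulli numbers.

\begin{definition}\label{def:R}
Let $\cR_{I,e}$ be the commutative $\QQ$-algebra generated by $\Delta_{ij}=\Delta_{ji}$ for $i\ne j$, by $H_i$ and $\eta$, and by symbols $\langle f\rangle$ linear in $f\in A^*(Z)$. Put $\lambda=\langle1\rangle/24$ and $\Delta_{ii}=-\lambda$. The relations are:
\begin{enumerate}
\item $\langle\bar f\rangle=\langle f\rangle$ and $\big\langle\sum_{A\in O}\delta_Af^A\big\rangle=\big\langle\sum_{A\in O}\delta_{S\setminus A}f\big\rangle$;
\item $\gamma\,\langle f\rangle=\langle\nu^*\gamma\cdot f\rangle$ for every generator $\gamma$, with $\nu^*\gamma$ given by Lemma \ref{lem:Z}(b);
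\item $48\,\theta(a)^2=\big\langle\sum_Aa_A^4\delta_A\big\rangle$ for $a\in W$;
\item $c_e(\pi_*L)^{n+1}=0$ if $e>0$, with $c_e$ computed from \eqref{eq:grr}; and $\eta=0$, $H_i=H_j$, $H_i^{n+1}=0$ if $e=0$.
\end{enumerate}
Let $\cK\subset\cR_{I,e}$ be the ideal spanned by the symbols $\langle f\rangle$.
\end{definition}

Let $U=Q\setminus\partial$, and map it to the stack $M_{1,1}$ by the Jacobian. Let $\cE\to M_{1,1}$ be the universal elliptic curve, and $V$ the local system of its first cohomology. If $e=0$, then $U=\cE^{|I|-1}\times\PP^n$. If $e>0$, choosing an origin with $L\cong\cO(e\cdot0)$ defines an $\cE[e]$-torsor
\[
U'=\cE^I\times_{M_{1,1}}\PP\big(\pi_*\cO(e\cdot0)^{\oplus(n+1)}\big)\longrightarrow U.
\]
The group acts by translations and projective transformations, hence trivially on the cohomology of the fibres. On $U'$ the class $\eta$ is $e$ times the hyperplane class. So the cohomology of the fibres of $U$ is the local system
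\[
\Lambda=\textstyle\bigwedge^*(V\otimes W)\otimes\QQ[\eta]/(\eta^{(n+1)e}),
\]
with $\QQ[H]/(H^{n+1})$ as the last factor if $e=0$. Here $V\otimes a$ is the pullback of $V$ by the map $U\to\cE$ defined by $L_a$, and $\theta(a)$ restricts to the pullback of the class of a point.

\begin{theorem}\label{thm:Q}
Sending $\langle f\rangle$ to $\nu_*f$ gives a map $\cR_{I,e}\to A^*(Q)$. Its composite with the cycle map is an isomorphism onto $H^{\rm even}(Q)$.
\end{theorem}

\begin{proof}
Relations (1)--(3) hold in $A^*(Q)$ by Lemmas \ref{lem:Z} and \ref{lem:theta}. Relation (4) is clear for $e=0$. For $e>0$ it holds because $s$ is a nowhere vanishing section of $(\pi_*L)^{\oplus(n+1)}$.

We use the weight argument of \cite{P}. By the Eichler--Shimura theorem, $H^1(M_{1,1},\Sym^kV)$ vanishes if $k$ is zero or odd. Otherwise its weights are $k+1$ and $2k+2$, and the part of weight $k+1$ is the image $H^1_!$ of $H_c^1$. The Leray sequence reads
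\[
0\to H^1(M_{1,1},\Lambda^{p-1})\to H^p(U)\to(\Lambda^p)^{SL_2}\to0 .
\]
So the weights of $H^p(U)$ are $p$ or at least $p+3$. As the weight $p+1$ does not occur, the lowest weight part of $H_*(\partial)$ injects into $H^*(Q)$. We obtain an exact sequence
\begin{equation}\label{eq:ses}
0\to\bigoplus_jW_{-j}H_j(\partial)\to H^*(Q)\to\Lambda^{SL_2}\oplus H^1_!(M_{1,1},\Lambda)\to0 .
\end{equation}
Since $-1\in SL_2(\ZZ)$ acts on $\Lambda^p$ by $(-1)^p$, the first summand on the right is even and the second is odd. By Lemma \ref{lem:Z}(c) and relation (1), $\cK$ maps isomorphically onto the left term. It remains to prove that $\cR_{I,e}/\cK\to\Lambda^{SL_2}$ is bijective.

If $e>0$, the span of $\Delta_{ij},H_i,\eta$ is $\Sym^2W\oplus\QQ\eta$, with $a^2$ corresponding to $\theta(a)$. Modulo $\cK$ we have $(eH_\bullet-\eta)^2=0$, so \eqref{eq:grr} gives $\ch(\pi_*L)=e\exp(\eta/e)$. Thus (4) becomes $\eta^{(n+1)e}=0$. If $e=0$, the $\Delta_{ij}$ span $\Sym^2W$, and (4) gives the last factor of $\Lambda$. In either case we need the map
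\[
\Sym^*(\Sym^2W)/(\theta(a)^2:a\in W)\longrightarrow\textstyle\bigwedge^*(V\otimes W)^{SL_2}
\]
to be bijective. Both sides are polynomial functors of $W$, so it suffices to compare multilinear parts. On the right these are the spaces $(V^{\otimes2k})^{SL_2}$. On the left they are spanned by perfect matchings, modulo the polarization $\theta_{12}\theta_{34}+\theta_{13}\theta_{24}+\theta_{14}\theta_{23}$ of $\theta(a)^2$. When each matching is multiplied by its sign, this becomes the Pl\"ucker relation. The first and second fundamental theorems for $SL_2$ finish the proof.
\end{proof}

Recall that $H^1_!(M_{1,1},\Sym^kV)\otimes\CC$ is the sum of the space of cusp forms of weight $k+2$ and its conjugate. Cup product and integration over the stack $M_{1,1}$ give a pairing $(\ ,\ )$ on $H^1_!(M_{1,1},\Lambda)$, with values in $H^2_c(M_{1,1},\Lambda)=\Lambda^{SL_2}=\cR_{I,e}/\cK$.

\begin{proposition}\label{prop:odd}
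\emph{(a)} We have $H^{\rm odd}(Q)=H^1_!(M_{1,1},\Lambda)$. The ideal $\cK$ annihilates it, and $\cR_{I,e}/\cK$ acts by multiplication in $\Lambda$. The product of two odd classes $\beta,\beta'$ is $24\lambda\,(\beta,\beta')$.

\emph{(b)} The ring $A^*(Q)$ is the fibre product of $\cR_{I,e}$ and $A^*(U)$ over $\Lambda^{SL_2}$. The ring $A^*(U)$ is the tensor product of $A^*(\cE^{\dim W})$ with the last factor of $\Lambda$.

\emph{(c)} If $\dim W\le9$, then $A^*(Q)=\cR_{I,e}=H^*(Q)$.
\end{proposition}

\begin{proof}
(a) By \eqref{eq:ses}, the odd cohomology is as stated and injects into $H^*(U)$. This gives the action of even classes. Odd classes lift to $H^1_c(M_{1,1},\Lambda)\subset H_c^*(U)$. The product of two of them is therefore $(\beta,\beta')$ times the pullback of a class of degree one on $\ol M_{1,1}$. That class is $24\lambda$. The formula is unambiguous because $\nu^*\lambda=0$, so that $\lambda\cK=0$.

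(b) The kernel of the surjection $A^*(Q)\to A^*(U)$ is $\nu_*A^*(Z)$, which the cycle map identifies with $\cK$. This gives the fibre product. The description of $A^*(U)$ is clear for $e=0$. For $e>0$ it holds for $U'$ by the projective bundle formula, since $A^*(M_{1,1})=\QQ$. The bundles $L^{-1}(ex_i)$ define a map $U\to\cE^I$, which on $U'$ is multiplication by $e$. Multiplication by $e$ acts bijectively on $A^*(\cE^I)$ \cite{DM}. So the injection $A^*(U)\to A^*(U')$ is onto.

(c) Belorousski proved that $A^*(M_{1,k})=\QQ$ for $k\le10$ \cite{Be}. Stratifying by coincidences, we see that $A^*(\cE^{\dim W})$ is generated by the divisors $\{x_i=x_j\}$ and $\{x_i=0\}$. These come from $\cR_{I,e}$; for $e>0$ the latter is $(eH_i-\eta)/e^2$ on $U'$. So $\cR_{I,e}\to A^*(Q)$ is onto. There are no cusp forms of weight less than $12$, so there is no odd cohomology.
\end{proof}

\section{The cohomology and Chow rings of $\ol M_{1,m}(\PP^n,d)$}

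We return to the notation of Sections 1--3, with $g=1$. Now $\bar\psi_h=\lambda$, and $\bar H_h$ is the generator $H_i$ of the marking $x_h$. By \eqref{eq:chi}, the Gysin maps in \eqref{eq:rel} satisfy
\begin{equation}\label{eq:gysin}
\iota_*\kappa^*\beta=\pi_*\Big(\beta\,\prod_{i\in K}\Delta_{i\bullet}\,\prod_{j=0}^{q-1}(H_\bullet+j\lambda)^{n+1}\Big).
\end{equation}
On even classes $\kappa^*$ and $\pi_*$ are given by \eqref{eq:pull} and \eqref{eq:push}. The maps $\kappa$ and $\pi$ commute with the maps to $M_{1,1}$, so on odd classes they act through $\Lambda$. There $\pi^*$ extends vectors of $W$ by $a_\bullet=0$. The map $\kappa^*$ replaces $a_\bullet$ by $a_\bullet+\sum_Ka_i+qa_0$, and $\pi_*$ integrates over the point $x_\bullet$ of the elliptic curve.

\begin{theorem}\label{thm:one}
Let $n\ge1$ and $m+d>0$.
\begin{enumerate}
\item The ring $H^*(\ol M_{1,m}(\PP^n,d))$ is the ring of $S_d$-invariants of
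\[
\bigoplus_b\Big(\cR_{K_o,e_o}\oplus H^1_!(M_{1,1},\Lambda)\Big)\,T^b\ \Big/\ \cJ .
\]
The sum is over monomials with nested support, and $K_o,e_o,\Lambda$ refer to that support. The coefficients multiply as in Definition \ref{def:R} and Proposition \ref{prop:odd}(a). The ideal $\cJ$ is given by \eqref{eq:rel} and \eqref{eq:gysin}.
\item The even part of this ring is also a subring of $A^*(\ol M_{1,m}(\PP^n,d))$. If $m+d\le10$, it is the whole Chow ring and the whole cohomology ring.
\end{enumerate}
\end{theorem}

\begin{proof}
Each map $Q_{N'}\to Q_N$ is a composite of maps $\pi\circ\kappa$, so all pullbacks are known. To see that \eqref{eq:gysin} determines the Gysin maps, we check that $\kappa^*$ is surjective. A piecewise polynomial on a subfan of a simplicial fan extends to the whole fan. So the image contains all $\nu_*f$, and then by \eqref{eq:pull} all the other even generators. The map on the spaces $W$ is onto, so $\kappa^*$ is surjective on $\Lambda$. As $\Lambda$ is semisimple, $\kappa^*$ is surjective on $H^1_!$. Part (1) now follows from Theorem \ref{thm:main}, Theorem \ref{thm:Q} and Proposition \ref{prop:odd}(a).

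The formulas for pullbacks and Gysin maps hold in Chow rings and preserve the subrings $\cR_{I,e}$. So the even part maps to the Chow ring, and the map is injective by Proposition \ref{prop:std}. Every $Q_N$ has $\dim W\le m+d-1$. The last assertion therefore follows from Proposition \ref{prop:odd}(c).
\end{proof}

\begin{remark}
For arbitrary $m$ and $d$, the Chow ring is given by Theorem \ref{thm:main} with the coefficient rings of Proposition \ref{prop:odd}(b). The bound $m+d\le10$ is sharp when $n>d$. In that case $T_{\{1\}}T_{\{2\}}^2\cdots T_{\{d\}}^d$, formed from the labels in $D$, is standard and has trivial stabilizer. So its coefficient ring is a direct summand of the Chow ring. The corresponding space is birational to $\ol M_{1,m+d}\times\PP^n$. If $m+d\ge11$, it carries a holomorphic $11$-form, and its group of zero-cycles is infinite dimensional by the theorem of Mumford and Roitman.
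\end{remark}

\begin{example}
Take $m=0$, $n=1$ and $d=2$. The standard monomials are $1,T,T^2$, where $T=T_D$. On $Q_{\emptyset,2}$ let $\beta=\frac14\langle|y_1-y_2|\rangle$, the codimension two class of curves with two components. Formula \eqref{eq:grr} gives $c_2(\pi_*L)=(4\eta^2+\beta)/16$, and
\[
\cR_{\emptyset,2}=\QQ[\lambda,\eta,\beta]\big/\big(\lambda^2,\ \lambda\beta,\ \eta\beta-6\lambda\eta^2,\ \beta^2-4\eta^2\beta,\ (4\eta^2+\beta)^2\big).
\]
The space $Q_{\{D\}}=\ol M_{1,1}\times\PP^1$ has ring $\QQ[\lambda,H]/(\lambda^2,H^2)$. Pullback to it sends $\eta$ to $2H-2\lambda$ and $\beta$ to $0$. For $N=K=\emptyset$ and $q=2$ we find
\[
p_2(H,u)=4u^3+12Hu^2,\qquad\iota_*1=\pi_*\big(H_\bullet^2(H_\bullet+\lambda)^2\big)=\eta^3+\tfrac32\lambda\eta^2 .
\]
Hence the Chow ring and the cohomology ring of $\ol M_{1,0}(\PP^1,2)$ are both
\[
\cR_{\emptyset,2}[T]\big/\big(T\beta,\ \ T\eta(\eta+4\lambda),\ \ 8T^3+12\eta T^2-24\lambda\eta T+2\eta^3+3\lambda\eta^2\big).
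\]
The even Betti numbers are $1,3,6,5,2$. The last one counts the two components of dimension four, whose general points are a double cover by an elliptic curve and a map that contracts the elliptic curve and has one tail.
\end{example}

\end{document}
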